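\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{example}[equation]{Example}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\bV{\mathbb V}\def\bU{\mathbb U}\def\bi{\mathbf i}
\def\fg{\mathfrak g}\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cV{\mathcal V}
\def\oB{\overline B}\def\w{\omega}\def\s{\sigma}
\def\Gr{\mathrm{Gr}}\def\SL{\mathrm{SL}}\def\codim{\operatorname{codim}}
\def\ddb{\bi\partial\bar\partial}\def\inj{\hookrightarrow}

\begin{document}
\title{Horizontal $\SL(2)$s and the boundary of a period image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
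Over every boundary stratum of the Baily--Borel compactification of a period image we find a normal crossing stratum along which the period map is generically a logarithmic immersion, with the three--step structure of a Siegel domain of the third kind. This bounds the codimension of the stratum in terms of its horizontal $\SL(2)$. The same theorem gives logarithmically versal degenerations over every boundary stratum of a Calabi--Yau moduli space.
\end{abstract}
\maketitle

\section{Introduction}

Schmid \cite{Sch} attaches a horizontal $\SL(2)$ to every one--parameter degeneration of Hodge structure, and Robles \cite{Rob} classified these on an arbitrary Mumford--Tate domain. That classification, together with the relations found in \cite{KPR}, lists the degenerations that a family is permitted to have. It does not say how a degeneration sits in the boundary of a family that has it. How many moduli survive in the limit? What becomes of the others? Does a degeneration in one variable force degenerations in several?

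For a locally symmetric variety the answers are classical \cite{BB,AMRT}. Near a boundary component the variety is a quotient of a Siegel domain of the third kind. Its moduli divide into those of the boundary component, those of an abelian variety, and those of a cone. The purpose of this paper is to establish the same division for an arbitrary period map.

Let $\Phi:B\to\Gamma\backslash D$ be a generically immersive period map. Let $\oB=B\cup Z$ be any smooth projective compactification with simple normal crossing boundary and unipotent local monodromy. By Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}, the Griffiths bundle defines a birational contraction $f:\oB\to X$ onto a finite cover of the Baily--Borel compactification of the image. The type of the horizontal $\SL(2)$ stratifies $X$ (\S\ref{S:griff}). Our main result (Theorem \ref{T:period}) is that \emph{every boundary stratum $S\subset X$ is dominated by a stratum $E$ of $Z$, at a general point of which the logarithmic differential of $\Phi$ induces injections}
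\begin{equation}\label{E:intro}
 TS\ \inj\ I^{-1,1}_\fg\,,\qquad T(E/S)\ \inj\ I^{-1,0}_\fg\,,\qquad
 \bC^{\codim E}\ \inj\ I^{-1,-1}_\fg\,.
\end{equation}
Here $\fg_\bC=\oplus I^{p,q}_\fg$ is the Deligne splitting of the limit. Thus every modulus is recovered, to first order, from the graded Hodge structure, the level one extension data, or the nilpotent cone. The statement is global: a given stratum of $Z$ over $S$ need not have this property.

It follows that one degeneration controls the size of every stratum through it (Theorem \ref{T:codim}). The codimension of $S$ is bounded by a count of roots that can be read from the classification in \cite{Rob}. It is also bounded by the number of independent Hodge classes in $\Gr^W_{-2}\fg$ plus the dimension of the abelian part of $\Gr^W_{-1}\fg$. This is a purity theorem: a degeneration with no such structure beyond its own monodromy logarithm occurs in codimension one. If the $\SL(2)$ is even, then $\codim S$ equals the dimension of a monodromy cone. In particular, one Hodge--Tate degeneration forces a Hodge--Tate degeneration with $\dim B$ linearly independent monodromy logarithms (Corollary \ref{C:even}).

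We deduce \eqref{E:intro} from Theorem \ref{T:main}, which applies to any big and semiample Hodge line bundle. In that generality the contraction may forget most of the Hodge structure. The graded quotients can vary along its fibres, and the weight filtration can jump. For Calabi--Yau manifolds of any dimension, the result is a Hodge--theoretic form of the Bogomolov--Tian--Todorov theorem at infinity: over every boundary stratum there is a degeneration whose logarithmic Kodaira--Spencer map is an isomorphism (Theorem \ref{T:CY}). In contrast with the deformation--theoretic approach of \cite{KN,GG}, no model of the degenerate variety is needed.

The closest earlier work is that of Green, Griffiths and Robles \cite{GGR}. They show that the level one extension data along a fibre of the graded period map takes values in an abelian variety. They also express the theta bundles of that abelian variety as combinations of the boundary divisors; see \cite{BBT} for related results. From the \emph{assumption} that the extension data is immersive they deduce that these combinations are ample. We argue in the opposite direction, and Claim \ref{cl:bdd} below is a version of their formula for an arbitrary Hodge line bundle. The new step is the choice of the stratum and of the polarizing nilpotent. We make it by maximizing the logarithm of the leading term of the Hodge norm, minus a relatively ample piecewise linear function, over all the monodromy cones above a point. At the maximum the theta bundle is forced to be big.

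The strata of \cite{BFMT} carry quasi--finite period maps, which bounds their dimensions from above. Our bounds are from below. Deng and Tsimerman \cite{DT} construct a completion that records the limits up to finite data; we do not use it. Infinitesimal variations at infinity were studied locally in \cite{CF}.

\begin{example}
Consider curves of genus $g\ge3$. The limits of torus rank one form a stratum of dimension $3g-6$. Of the three lost moduli, two are the Abel--Jacobi image of the difference of the branches at the node, and one is the smoothing parameter. The Hodge--Tate limits form a point. Over it lie the graph curves with three--connected trivalent dual graph, whose $3g-3$ monodromy logarithms are independent. Theorem \ref{T:period} says that every period map has boundary strata that play these r\^oles.
\end{example}

\section{Hodge theory background}

\subsection{Notation}

Let $\oB$ be an irreducible smooth projective variety, let $Z=Z_1\cup\dots\cup Z_\nu$ be a simple normal crossing divisor, and put $B=\oB-Z$. Let $(\bV,Q)$ be a polarized integral variation of Hodge structure of weight $n$ on $B$. We assume that its Hodge types satisfy $0\le p,q\le n$, and that its local monodromy is unipotent. Write $\cV\supset\cF^p$ for the canonical extensions to $\oB$.

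For $b\in\oB$ set $I(b)=\{i\mid b\in Z_i\}$. A \emph{stratum with index set $J$} is a connected component $E$ of $Z_J=\cap_{j\in J}Z_j$; we allow $J=\emptyset$. Put $E^\circ=\{b\in E\mid I(b)=J\}$.

A \emph{chart} at $b$ is a coordinate polydisc $(t,w)$ in which $Z_i=\{t_i=0\}$ for $i\in I=I(b)$. Let $N_i$ be the monodromy logarithms, acting on the space $V$ of multivalued flat sections. Set
\[
 z_i=\frac{\log t_i}{2\pi\bi}\,,\qquad \ell_i=\operatorname{Im}z_i\,,\qquad
 N(y)=\sum y_iN_i\,,\qquad \s_J=\{N(y)\mid y\in\bR^J_{>0}\}\,.
\]
The holomorphic sections of $\cV$ are the expressions $e^{N(z)}v(t,w)$ with $v$ holomorphic and $V_\bC$--valued. In this frame $\cF^\bullet$ is a holomorphic family of filtrations $F(t,w)$, and $F_b$ denotes its value at $b$. A change of chart multiplies the frame by the exponential of a combination of the $N_i$.

\subsection{Limiting mixed Hodge structures}

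We use the following standard results.

\begin{theorem}\label{T:std}
\emph{(a) (Schmid \cite{Sch}, Cattani--Kaplan \cite{CK}.)} The data $(F_b;N_i,\,i\in I)$ is a nilpotent orbit. For any nilpotent orbit $(F;N_j,\,j\in J)$, all $N\in\s_J$ have the same weight filtration $W^J$, which we center at $n$. The pair $(W^J,F)$ is a mixed Hodge structure polarized by each such $N$, and the $N_j$ are $(-1,-1)$--morphisms.

\emph{(b) (\cite[(3.3)]{CK}.)} If $J\subset I$ and $N\in\s_I$, then $W^I$ induces on $\Gr^{W^J}_k$ the weight filtration of $N$, centered at $k$.

\emph{(c) (Griffiths \cite{Gri}; \cite[\S5]{CKS}, \cite[\S5]{Kol}.)} Suppose that the smallest nonzero Hodge bundle of a polarized variation is a line bundle, with local generator $\Omega$. Then $-\ddb\log\|\Omega\|^2$ is semipositive, and its null space is the kernel of $\xi\mapsto\nabla_\xi\Omega \bmod\Omega$. For an integral variation with unipotent local monodromy, the powers of the Chern form are integrable and compute the intersection numbers of the canonical extension.
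\end{theorem}

We call $(W^I,F_b)$ the \emph{limit at $b$}, and write $V_\bC=\oplus I^{p,q}$ for its Deligne splitting. Recall that
\begin{equation}\label{E:orth}
 Q(W_k^J,W_l^J)=0\quad\hbox{when } k+l<2n\,.
\end{equation}
The $\Gr^{W^J}_k$ form variations of Hodge structure on $E^\circ$. For $N\in\s_J$, the $N$--primitive part of $\Gr^{W^J}_{n+k}$ is polarized by $Q(\cdot,N^k\cdot)$.

\begin{lemma}\label{L:const}
The numbers $\dim(F^p\cap W^J_k)$ are constant on the closed stratum $E$.
\end{lemma}

\begin{proof}
Let $b\in E$, and let $y\in\bR^{I-J}$ have large entries. Then $(e^{\bi N(y)}F_b;N_j,\,j\in J)$ is a nilpotent orbit, so it defines a mixed Hodge structure with weight filtration $W^J$. Since the $N_i$ preserve $W^J$, Hodge symmetry gives
\[
 \sum_{p\ge1}\dim(F_b^p\cap W^J_k)\ =\ \sum_{l\le k}\tfrac l2\,\dim\Gr^{W^J}_l\,.
\]
The right side is constant on $E$, and each term on the left is upper semicontinuous.
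\end{proof}

\section{The boundary strata}

\subsection{Hodge line bundles}\label{S:line}

Except where we discuss arbitrary period maps, we assume that
\begin{equation}\label{E:hyp}
 \hbox{\emph{$\lambda=\cF^n$ is a line bundle, and is big and semiample.}}
\end{equation}
Then there is a birational morphism $f:\oB\to X$ onto a normal projective variety, with $\lambda^{\otimes e}=f^*L$ for some $e>0$ and some ample $L$. Near a fibre of $f$ we always choose the local generators
\[
 \Omega=e^{N(z)}\w
\]
of $\lambda$ so that $\Omega^{\otimes e}$ is the pull--back of one fixed generator of $L$. They are unique up to roots of unity, and this ambiguity will never matter.

For a real combination $N$ of the $N_i$, define Hermitian forms on $V_\bC$ by
\[
 \langle u,v\rangle_{k,N}\ =\ \frac{\bi^n}{k!}\,Q\big((2\bi N)^ku,\bar v\big)\,.
\]
Define the \emph{index} $m=m(b)$ by $F^n_b=I^{n,m}$. Every monomial of degree $m+1$ in the $N_i$, $i\in I(b)$, kills $\w(b)$. Moreover
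\begin{equation}\label{E:pos}
 \langle\w(b),\w(b)\rangle_{m,N}>0\quad\hbox{for } N\in\s_{I(b)}\,.
\end{equation}
Indeed, this number is nonzero because $N$ polarizes the limit. It is therefore the leading coefficient in $\tau$ of the squared Hodge norm of $e^{\bi\tau N}\w(b)$. By Lemma \ref{L:const}, the index has a constant value $m_E$ on $E^\circ$.

\begin{lemma}\label{L:index}
Let $E$ be a stratum with index set $J$, and let $b\in E$. Put $I=I(b)$, $m=m_E$ and $m'=m(b)$.

\emph{(a)} The vector $\w(b)$ lies in $W^J_{n+m}$ and not in $W^J_{n+m-1}$. It is killed by all monomials of degree $m+1$ in the $N_j$, $j\in J$. Also $m'\ge m$.

\emph{(b)} If $N\in\s_J$ and $N'\in\s_{I-J}$, then $Q\big(N^m(N')^{m'-m}\w(b),\overline{\w(b)}\big)\ne0$.
\end{lemma}

\begin{proof}
The first assertion of (a) follows from Lemma \ref{L:const}, and the second by continuity from $E^\circ$. The first implies $N^m\w(b)\neq0$, so $m'\ge m$.

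For (b), note that the $W^J_k$ are sub--mixed Hodge structures of the limit at $b$, because $N$ is a morphism. So the class of $\w(b)$ in $\Gr^{W^J}_{n+m}$ has weight exactly $n+m'$. By Theorem \ref{T:std}(b) it is not killed by $(N')^{m'-m}$. Hence $N^m(N')^{m'-m}\w(b)$ is a nonzero vector in the line $I^{n-m',0}$. That line is spanned by $(N+N')^{m'}\w(b)$, and \eqref{E:pos} applies.
\end{proof}

\subsection{The fibres of the contraction}

The flatness in the next statement also plays a r\^ole in \cite{GGLR,BFMT}. We include a proof.

\begin{proposition}\label{P:flat}
Let $C\subset\oB$ be an irreducible curve contracted by $f$. Let $E$ be the smallest stratum containing $C$, with index set $J$, and put $m=m_E$. Then $m(b)=m$ for all $b\in C$, and the class $[\Omega]$ in $\Gr^{W^J}_{n+m}$ is flat along $C\cap E^\circ$.
\end{proposition}

\begin{proof}
Fix $N\in\s_J$, and work on the normalization of $C$. Over $E^\circ$, let $h$ be the squared norm of $[\Omega]$ in the primitive part of $\Gr^{W^J}_{n+m}$. By Theorem \ref{T:std}(c), $\log h$ is superharmonic. In a chart at $b\in C$ we have, up to a constant factor,
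\[
 h=\langle e^{2\bi N(\ell')}\w,\w\rangle_{m,N}\,,\qquad \ell'=(\ell_i)_{i\in I-J}\,.
\]
Let $\tau$ be a parameter on a branch of $C$ at $b$, and put $\ell=-\frac1{2\pi}\log|\tau|$. Then $\ell_i=k_i\ell+O(1)$ with $k_i>0$. The terms of $h$ of degree greater than $m(b)-m$ in $\ell'$ have coefficients $O(|\tau|)$. So Lemma \ref{L:index}(b), with $N'=\sum k_iN_i$, shows that $h$ is asymptotic to a positive multiple of $\ell^{m(b)-m}$.

In particular $\log h$ is bounded below. It therefore extends to a superharmonic function on a compact curve, and is constant. This forces $m(b)=m$. By Theorem \ref{T:std}(c), we have $\nabla[\Omega]=\gamma\,[\Omega]$ along $C$ for a holomorphic $1$--form $\gamma$. Then $dh=(\gamma+\bar\gamma)h$ gives $\gamma=0$.
\end{proof}

The fibres of $f$ are connected, so the index descends to a function on $X$. It is Zariski upper semicontinuous by Lemma \ref{L:index}(a). Let $X_m\subset X$ be the locally closed set on which it equals $m$. A \emph{boundary stratum of index $m$} is an irreducible component of $X_m$, with $m\ge1$.

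\subsection{The Griffiths bundle}\label{S:griff}

Now let $\bV$ be arbitrary, with generically immersive period map $\Phi:B\to\Gamma\backslash D$. Here $D$ is a Mumford--Tate domain for a $\bQ$--group $G\subset\mathrm{Aut}(V,Q)$ with Lie algebra $\fg$. We assume that the monodromy group $\Gamma$ lies in the identity component $G_\bR$ of $G(\bR)$, as it does after a finite cover. Put
\[
 \bU\ =\ \bigotimes_{p\ge1}\,\textstyle\bigwedge^{\operatorname{rank}\cF^p}\bV\,,
\]
Tate twisted so that its first Hodge type is $(n',0)$. Its smallest Hodge bundle is the Griffiths bundle $\otimes_p\det\cF^p$. This is big by Theorem \ref{T:std}(c), and semiample by \cite[Corollary 1.3]{BFMT}. So $\bU$ satisfies \eqref{E:hyp}. By the contraction $f:\oB\to X$ and the boundary strata \emph{of $\Phi$} we mean those of $\bU$.

Let $Y$ act on $I^{p,q}\subset V_\bC$ by $p+q-n$. The index is the eigenvalue of $Y$ on $\otimes_p\det F^p$. By the symmetries of the Hodge diamond,
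\begin{equation}\label{E:dynkin}
 m(b)\ =\ \sum p\,(p+q-n)\dim I^{p,q}\ =\ \tfrac12\operatorname{tr}(Y^2)\,.
\end{equation}
This is the Dynkin index in $V$ of the horizontal $\SL(2)$ at $b$. By that $\SL(2)$ we mean the one defined by some $N\in\s_{I(b)}$ and by Deligne's $\bR$--split mixed Hodge structure associated with the limit \cite[(2.20)]{CKS}.

\begin{lemma}\label{L:type}
If $b\in E$ and $m(b)=m_E$, then $W^I=W^J$ on $V$. The $G_\bR$--conjugacy class of the horizontal $\SL(2)$, and the numbers $\dim I^{p,q}_\fg$, are constant over each connected component of $X_m$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:std}(b), the $W^I$--weights on $\Gr^{W^J}_k$ are symmetric about $k$. By \eqref{E:dynkin}, $2(m(b)-m_E)$ is therefore the sum over all $k$ of their squared deviations from $k$. This proves the first assertion.

In that case all $N_i$, $i\in I$, act trivially on $\Gr^{W^J}$. Consider the pairs $(F,N)$ with $F\in\exp(\sum\bC N_i)F(b')$, where $b'\in E$ is near $b$, and $N\in\s_K$, where $J\subset K\subset I(b')$. They form a connected family of polarized mixed Hodge structures with the same weight filtration. In such a family the Hodge numbers are constant, and the associated homomorphisms $\mathfrak{sl}_2\bR\to\fg_\bR$ vary continuously. These are mutually conjugate, since $H^1(\mathfrak{sl}_2\bR,\fg_\bR)=0$. So our invariants are locally constant on $f^{-1}(X_m)$. Finally, $f$ is proper with connected fibres.
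\end{proof}

\section{Structure theorems}

\subsection{Hodge line bundles}

Assume \eqref{E:hyp}. Let $T_b$ be the fibre of $T\oB(-\log Z)$ at $b\in E^\circ$. The \emph{logarithmic Kodaira--Spencer map} is
\[
 \kappa:T_b\ \to\ F^{n-1}_b/F^n_b\ =\ \textstyle\bigoplus_qI^{n-1,q}\,,\qquad
 \kappa(\xi)=\nabla_\xi\Omega\,.
\]
In a chart, $\kappa(t_j\partial/\partial t_j)=N_j\w/2\pi\bi$ and $\kappa(\partial/\partial w)=\partial\w/\partial w$. The kernel of $T_b\to T_bE$ is the span $R_b\simeq\bC^J$ of the $t_j\partial/\partial t_j$. If $E$ dominates a boundary stratum $S$ and $b$ is general, we filter $T_b$ by
\begin{equation}\label{E:filt}
 T^0=T_b\ \supset\ T^1=\ker\{T_b\to T_{f(b)}S\}\ \supset\ T^2=R_b\ \supset\ T^3=0\,.
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{E:hyp}, and let $S\subset X$ be a boundary stratum of index $m$. There is a stratum $E$ of $Z$, with $f(E)=\overline S$, such that the following holds at a general point $b\in E$. For $k=0,1,2$, the map $\kappa$ sends $T^k$ into $W_{n+m-k}$ and induces an injection
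\[
 \kappa_k:T^k/T^{k+1}\ \inj\ I^{n-1,m+1-k}\,.
\]
In particular, $\kappa$ is injective at $b$.
\end{theorem}

\noindent The theorem is proved in \S\ref{S:proof}.

\subsection{Arbitrary period maps}

In the setting of \S\ref{S:griff}, the logarithmic differential of $\Phi$ is a map $\theta:T_b\to\Gr_F^{-1}\fg=\oplus_qI_\fg^{-1,q}$.

\begin{theorem}\label{T:period}
Let $S$ be a boundary stratum of a generically immersive period map. There is a stratum $E$ of $Z$, with $f(E)=\overline S$, such that at a general point of $E$ we have $\theta(T^k)\subset W_{-k}$, and the induced maps
\[
 \theta_k:T^k/T^{k+1}\ \to\ I_\fg^{-1,1-k}\,,\qquad k=0,1,2\,,
\]
are injective.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:main} to $\bU$. The stabilizer in $\fg_\bC$ of the line $\bC\w=\otimes_p\det F^p$ is $F^0\fg$. So $\zeta\mapsto\zeta\w$ embeds each $I_\fg^{-1,q}$ in $I_\bU^{n'-1,m+q}$. This embedding carries $\theta$ to $\kappa$.
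\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsubsection*{Step 1: The first graded map}
Let $E$ be any stratum with $f(E)=\overline S$. Then $m_E=m$, and $\w$ takes values in $W^J_{n+m}$ along $E$. Hence $\kappa(T^0)\subset W_{n+m}$ and $\kappa(T^2)\subset W_{n+m-2}$. Proposition \ref{P:flat} gives $\kappa(T^1)\subset W_{n+m-1}$.

Fix a rational $N\in\s_J$. By Lemma \ref{L:index}(a), $\lambda|_E$ is the canonical extension of the smallest Hodge bundle of the primitive part of $\Gr^{W^J}_{n+m}$. Its numerical dimension is $\dim S$. By Theorem \ref{T:std}(c), the generic rank of $\kappa_0$ is $\dim S$. So $\kappa_0$ is injective at a general point.

It remains to choose $E$ so that $\kappa_1$ and $\kappa_2$ are injective. These are maps of algebraic vector bundles on the open subset of $E^\circ$ lying over the regular values of $f|_E$ in $S$. So it suffices to find one such point at which both are injective.

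\subsubsection*{Step 2: Change of model}
Let $\pi:\oB{}'\to\oB$ be a birational morphism from a smooth projective variety, and let $Z'\supset\pi^{-1}(Z)$ be a simple normal crossing divisor. We claim that the theorem for $(\oB{}',Z')$ implies the theorem for $(\oB,Z)$.

The canonical extension commutes with pull--back, and the open cone at $b'$ maps into the open cone at $b=\pi(b')$. So the two limits agree, and both models define the same strata of $X$. Let $b'\in E'$ be as in the theorem. Since $\kappa'=\kappa\circ d\pi$ is injective, the logarithmic differential $d\pi:T_{b'}\to T_b$ is an isomorphism. It maps $R_{b'}$ into $R_b$. It maps onto $R_b$, because $\kappa(R_b)\subset W_{n+m-2}$ and $(\kappa')^{-1}(W_{n+m-2})=R_{b'}$. Hence $E'$ is \'etale at $b'$ over the stratum $E$ with $b\in E^\circ$. It follows that $f(E)=\overline S$, and that $d\pi$ identifies the filtrations \eqref{E:filt}. This proves the claim.

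Since $\lambda$ is big, it is the sum of an ample and an effective $\bQ$--divisor. Add the latter to $Z$, pass to a log resolution, and perturb the coefficients. By the claim we may thus assume that the open set
\begin{equation}\label{E:amp}
 \mathcal K\ =\ \big\{c\in\bR^\nu_{>0}\ \big|\ \lambda-\textstyle\sum c_iZ_i\hbox{ is ample}\big\}
\end{equation}
is nonempty.

\subsubsection*{Step 3: The polynomials over a general point}
Choose a smooth point $s\in S$ with the following properties. It lies on no other component of $\cup_{m'\ge m}X_{m'}$. It lies on no $f(E)$ that is a proper subset of $\overline S$. It is a regular value of $f|_E$ whenever $f(E)=\overline S$.

Suppose that $E$ meets $f^{-1}(s)$ and that $m_E=m$. Then $f(E)=\overline S$, and the same holds for every stratum contained in $E$ that meets $f^{-1}(s)$. So each connected component $A$ of $E\cap f^{-1}(s)$ is a projective manifold, on which the $Z_i$ with $i\notin J$ cut a simple normal crossing divisor. Let $\cA$ be the finite, nonempty set of all such $A$. Put $A^\circ=A\cap E^\circ$.

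In a chart at a point of $A$, Proposition \ref{P:flat} says that $e^{N(z)}[\w]$ is a locally constant $\Gr^{W^J}_{n+m}$--valued function on $A^\circ$. Since $\w$ is single--valued, it follows that
\begin{equation}\label{E:killed}
 \hbox{$[\w]\in\Gr^{W^J}_{n+m}$ is constant along $A$, and is killed by every $N_i$.}
\end{equation}
By \eqref{E:orth} and \eqref{E:killed}, the homogeneous polynomial
\[
 P_A(y)\ =\ \langle\w(b),\w(b)\rangle_{m,N(y)}\,,\qquad y\in\bR^J\,,
\]
depends neither on $b\in A$ nor on the chart. It is positive on $\bR^J_{>0}$ by \eqref{E:pos}. These polynomials are compatible in two ways.

(i) If $i\notin J$, each component $A'$ of $A\cap Z_i$ belongs to $\cA$, and $P_{A'}$ restricts to $P_A$ on $\bR^J$.

(ii) Suppose that $y\in\bR^J_{\ge0}$ has support $K$ and that $P_A(y)>0$. Then the component $A''$ of $Z_K\cap f^{-1}(s)$ containing $A$ belongs to $\cA$, and $P_{A''}(y)=P_A(y)$. Indeed, $N(y)^m\w\ne0$ on $A$, so the corresponding stratum has index $m$ by Lemma \ref{L:index}(a).

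\subsubsection*{Step 4: The extremal cone}
By Sard's theorem there is a $c\in\mathcal K$ such that, for every $A\in\cA$, the vector $(c_j)_{j\in J}$ is a regular value of
\[
 d\log P_A:\bR^J_{>0}\to\bR^J\,.
\]
Maximize
\begin{equation}\label{E:max}
 \log P_A(y)\ -\ \sum_{j\in J}c_jy_j
\end{equation}
over all $A\in\cA$ and $y\in\bR^J_{\ge0}$. The maximum is attained, because $\cA$ is finite and the $c_j$ are positive. By (ii), it is attained at a pair $(A,y^*)$ with $y^*\in\bR^J_{>0}$. We will show that the stratum $E$ containing $A$, with index set $J$, has the required properties. Put $N=N(y^*)$.

Maximality and (i) give
\begin{equation}\label{E:KKT}
 \partial_j\log P_A(y^*)=c_j\quad(j\in J)\,,\qquad
 \partial_i\log P_{A'}(y^*)\le c_i\quad(i\notin J)\,,
\end{equation}
where $A'$ is any component of $A\cap Z_i$.

Let $b\in A^\circ$ and $\zeta\in\bC^J$, and suppose that $\kappa_2(\zeta)=0$. Since $N(\zeta)\w(b)\in I^{n-1,m-1}$, this means that $N(\zeta)\w(b)=0$. Then the derivative of $P_A$ in the direction $\zeta$ vanishes identically. So $\zeta$ lies in the kernel of the Hessian of $\log P_A$ at $y^*$. That Hessian is nondegenerate, by \eqref{E:KKT} and the choice of $c$. Hence $\kappa_2$ is injective at every point of $A^\circ$.

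\subsubsection*{Step 5: The maximum principle}
If $A$ is a point we are done. Otherwise, in a chart at a point of $A$, define a real function on $A^\circ$ by
\[
 u\ =\ \frac{\langle e^{2\bi N(\ell')}\w,\w\rangle_{m-1,N}}{P_A(y^*)}\,,\qquad
 \ell'=(\ell_i)_{i\in I-J}\,.
\]
It is the subleading coefficient of the Hodge norm in the direction $N$. For $i\in I-J$ put $p_i=\partial_i\log P_{A'}(y^*)$, where $A'$ is the component of $A\cap Z_i$ through the center of the chart.

\begin{claim}\label{cl:bdd}
The function $u-\sum_{i\in I-J}p_i\ell_i$ is bounded near the center of the chart.
\end{claim}

\begin{proof}
Write $u=\sum_\beta u_\beta\,(\ell')^\beta$. The coefficient $u_\beta$ is a constant multiple of
\[
 Q\big(N^{m-1}\textstyle\prod_kN_k^{\beta_k}\,\w,\ \bar\w\big)\,,
\]
so it is smooth on $A$. Suppose that $\beta_i>0$, and restrict to $A'=\{t_i=0\}$. If $|\beta|=1$, then $u_\beta=p_i$ there.

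If $|\beta|\ge2$, the product contains a factor $N_iN_k$. Put $W'=W^{J\cup\{i\}}$. By \eqref{E:killed} for $A'$, we have $\w\in W'_{n+m}$ and $N_k\w\in W'_{n+m-1}$. The operator $N^{m-1}N_i$ lowers $W'$ by $2m$, and the other factors preserve $W'$. So $u_\beta=0$ on $A'$, by \eqref{E:orth}.

Thus $u_\beta-p_i=O(|t_i|)$ in the first case, and $u_\beta=O(\min_{\beta_i>0}|t_i|)$ in the second. These bounds absorb the logarithmic factor $(\ell')^\beta$.
\end{proof}

Next we compare charts. Near a point of $A^\circ$, a change of chart replaces $z_j$ by $z_j+\gamma_j$ for $j\in J$, with $\gamma_j$ holomorphic. The effect on $u$ is to insert the factor $\exp(-2\bi\sum_J\operatorname{Im}\gamma_j\,N_j)$. By Lemma \ref{L:index}(a), only its constant and linear terms contribute. By \eqref{E:KKT}, $u$ is replaced by $u-\sum_Jc_j\operatorname{Im}\gamma_j$.

Choose $c'\in\mathcal K$ with $c'_j=c_j$ for $j\in J$ and $c'_i>c_i$ for $i\notin J$. Since $\lambda$ is torsion on $A$, the class $-\sum c'_iZ_i$ is ample there. So we may choose smooth metrics on the bundles $\mathcal O(Z_i)$, with Chern forms $\chi_i$, such that $\chi=-\sum c'_i\chi_i$ restricts to a K\"ahler form on $A$. Let $\eta_i$ be $-\frac1{2\pi}$ times the logarithm of the norm of the canonical section of $\mathcal O(Z_i)$. Then $\ell_i-\eta_i$ is smooth in each chart meeting $Z_i$. By the previous paragraph,
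\[
 \Psi\ =\ u\ +\ \sum_{j\in J}c_j(\ell_j-\eta_j)\ -\ \sum_{i\notin J}c'_i\eta_i
\]
is a well--defined smooth function on $A^\circ$. It satisfies $\ddb\Psi=\ddb u+\frac12\chi$.

Near a point of $A-A^\circ$, Claim \ref{cl:bdd} gives
\[
 \Psi\ =\ \sum_{i\in I-J}(p_i-c_i')\,\ell_i\ +\ O(1)\,.
\]
This tends to $-\infty$ by \eqref{E:KKT}. So $\Psi$ attains a maximum at some $b\in A^\circ$, and there $\ddb u\le-\frac12\chi$. In a chart at $b$ we have $I=J$, and the inequality gives
\begin{equation}\label{E:neg}
 \langle\partial_\xi\w,\partial_\xi\w\rangle_{m-1,N}\ <\ 0
 \quad\hbox{for all } 0\ne\xi\in T_bA\,.
\end{equation}

By \eqref{E:killed}, $\partial_\xi\w\in F^{n-1}\cap W_{n+m-1}$. Its class in $\Gr^W_{n+m-1}$ is $\kappa_1(\xi)$. If that class were zero, we would have $\partial_\xi\w\in W_{n+m-2}$ and $N^{m-1}\partial_\xi\w\in W_{n-m}$. Then \eqref{E:orth} would contradict \eqref{E:neg}. So $\kappa_1$ is injective at $b$, and Theorem \ref{T:main} is proved.\qed

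\subsection{The codimension of a stratum}

We return to an arbitrary period map, as in \S\ref{S:griff}. For $b\in\oB$ put $i^{p,q}=\dim I^{p,q}_\fg$. Let $\rho(b)$ be the dimension of the space of rational Hodge classes in $\Gr^W_{-2}\fg$. Let $2\alpha(b)$ be the dimension of the largest rational sub--Hodge structure of $\Gr^W_{-1}\fg$ of type $\{(-1,0),(0,-1)\}$.

\begin{theorem}\label{T:codim}
Let $S$ be a boundary stratum, and let $b$ be any point of $f^{-1}(S)$. Then
\[
 \codim S\ \le\ (i^{-1,0}-i^{-2,-1})+(i^{-1,-1}-i^{-2,-2})
\]
and
\[
 \codim S\ \le\ \alpha(b)+\rho(b)\,.
\]
In particular, if $\alpha(b)=0$ and $\rho(b)=1$, then $S$ has codimension one.
\end{theorem}

Robles \cite[\S5]{Rob} describes a horizontal $\SL(2)$ by the grading element $\mathtt E_\varphi$ and a neutral element $\mathcal Z$. For $(p,q)\ne(0,0)$, the number $i^{p,q}$ counts the roots that take the value $p$ on $\mathtt E_\varphi$ and $p+q$ on $\mathcal Z$. So the first bound can be read from her classification.

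\begin{proof}
Let $E$ be as in Theorem \ref{T:period}. Put $r=|J|$ and $a=\dim E-\dim S$, so that $\codim S=a+r$.

The image of $\theta$ is abelian and contains an $N\in\s_J$. So $\theta_1$ and $\theta_2$ take values in the kernel of $\operatorname{ad}N$. The map $\operatorname{ad}N:I_\fg^{p,q}\to I_\fg^{p-1,q-1}$ is onto for $p+q\le1$. Together with Lemma \ref{L:type}, this gives the first bound.

For the second, put $E^*=E\cap f^{-1}(S)$. By Lemma \ref{L:type}, all local monodromy logarithms along $E^*$ lower $W=W^J$ by two. Hence the $\Gr^W_k$ and the $W_k/W_{k-2}$ extend as variations over the connected manifold $E^*$. The same holds for every stratum of index $m$. By Proposition \ref{P:flat}, the graded Hodge structure is locally constant along each curve contracted by $f$. So $\alpha$ and $\rho$ are constant on the fibres of $f$, and we may assume that $b\in E^*$.

The $N_j$, $j\in J$, are flat sections of $\Gr^W_{-2}\fg$ over $E^*$. They are Hodge classes, and they are independent because $\theta_2$ is injective. So $r\le\rho(b)$.

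To bound $a$ we argue as in \cite{GGR}. Let $A$ be a component of a general fibre of $E\to\overline S$. The monodromy of $\Gr^W$ along $A$ preserves a lattice and a polarized Hodge structure, so it is finite. On a finite \'etale cover of $A$, the extensions $W_k/W_{k-2}$ therefore define a holomorphic map to the intermediate Jacobian of $\Gr^W_{-1}\operatorname{End}(V)$. Its differential is $\theta_1$, up to sign. This map factors through the Albanese variety. So the images of $\theta_1$ along $A$ span the tangent space $U\subset I_\fg^{-1,0}$ of a subtorus, and $U\oplus\overline U$ is rational. Thus $\alpha\ge a$ at a general point of $E^*$.

Finally, there are only countably many rational subspaces, and being a sub--Hodge structure of the stated type is a closed analytic condition. So one flat subspace of dimension at least $2a$ satisfies it on the whole universal cover of $E^*$. Hence $a\le\alpha(b)$.
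\end{proof}

\begin{corollary}\label{C:even}
\emph{(a)} Suppose that the horizontal $\SL(2)$ along $S$ is even, in the sense that $\Gr^W_k\fg=0$ for odd $k$. Then some stratum of $Z$ is generically finite over $S$ and has $\codim S$ linearly independent monodromy logarithms.

\emph{(b)} Suppose that the limit at $b\in Z$ is Hodge--Tate, and put $d=\dim B$. Then $f^{-1}(f(b))$ contains a point at which $d$ components of $Z$ meet, with linearly independent monodromy logarithms and Hodge--Tate limit. In particular, $\Gamma$ contains a unipotent subgroup isomorphic to $\bZ^d$.
\end{corollary}

\begin{proof}
In (a) the target of $\theta_1$ is zero. In (b), $\Gr_F^{-1}\fg=I^{-1,-1}_\fg$ is nonzero, so $m(b)\ge1$. For a boundary stratum $S$ through $f(b)$, the targets of both $\theta_0$ and $\theta_1$ are zero. So $S$ and $E$ are points. The limit at $E$ is Hodge--Tate because the graded Hodge structure is constant on the fibre.
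\end{proof}

\subsection{Calabi--Yau manifolds}

Let $B$ carry a family of polarized projective manifolds of dimension $n$ with trivial canonical bundle. Suppose that $B$ is generically finite and dominant over a component of the moduli space, and that the local monodromy is unipotent. Let $\bV$ be the primitive cohomology in degree $n$. By the Bogomolov--Tian--Todorov theorem \cite{Tian,Tod}, $\kappa$ is an isomorphism at a general point of $B$. So $\lambda$ is big, and it is semiample by \cite[Corollary 1.8]{BFMT}. The variety $X$ is then a finite cover of the Baily--Borel compactification, defined by $\lambda$, of the moduli space.

\begin{theorem}\label{T:CY}
Every boundary stratum $S\subset X$, of any index $m$, is dominated by a stratum $E$ of $Z$ at a general point of which $\kappa$ is an isomorphism. At such a point
\[
 TS\simeq I^{n-1,m+1}\,,\qquad T(E/S)\simeq I^{n-1,m}\,,
\]
the vectors $N_j\w$ form a basis of $I^{n-1,m-1}$, and $I^{n-1,q}=0$ whenever $|q-m|\ge2$.
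\end{theorem}

\begin{proof}
The source and target of the injection $\kappa$ of Theorem \ref{T:main} both have dimension $\dim B$.
\end{proof}

\subsection{Examples}

\begin{example}[Abelian varieties]
Consider principally polarized abelian varieties of dimension $g$, and limits of torus rank $k$. Then $i^{-1,0}=k(g-k)$ and $i^{-1,-1}=k(k+1)/2$, while $i^{-2,q}=0$. The codimension of the stratum is $k(g-k)+k(k+1)/2$. So both bounds of Theorem \ref{T:codim} are attained.
\end{example}

\begin{example}[Full flag domains]
Suppose that the compact dual of $D$ is the full flag variety, and that the infinitesimal period relation is bracket--generating. The classification of \cite{Rob} then indexes the horizontal $\SL(2)$s by sets $\Sigma$ of simple roots. The element $\mathcal Z$ takes the value $2$ on $\Sigma$, and is nonpositive on the other simple roots. So $i^{-1,0}=i^{-2,-1}=0$ and $i^{-1,-1}=|\Sigma|$, and $i^{-2,-2}$ is the number of adjacent pairs in $\Sigma$. Hence $\codim S$ is at most the number of connected components of $\Sigma$ in the Dynkin diagram.
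\end{example}

\begin{example}[Surfaces]
Let $n=2$, and consider a limit with $\dim\Gr^W_0=1$ and $\Gr^W_1=0$. The $\SL(2)$ is even, and $\Gr^W_{-2}\fg$ embeds in a Tate twist of $\Gr^W_2$. So the codimension of any stratum through this limit is the dimension of a monodromy cone. It is at most the rank of the group of Hodge classes in $\Gr^W_2$, whatever the geometric genus.
\end{example}

\begin{example}[Calabi--Yau strata of large index]
Take $m=n$ in Theorem \ref{T:CY}. Then $I^{n-1,n+1}=I^{n-1,n}=0$, so $E$ is a point and the $N_j\w$ form a basis of $F^{n-1}/F^n$. By duality, $E$ is a maximally unipotent point in the sense of Morrison \cite{Mor}. If $m=n-1$, then $\Gr^W_{n+m}$ has Hodge numbers $(1,1)$ along $E$. If $m=n-2$, it has Hodge numbers $(1,\dim S,1)$. In these two cases its period map is generically submersive onto a modular curve and an orthogonal modular variety, respectively.
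\end{example}

\end{document}
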